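\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Scheduling Games with Short Messages:\\ Constant Price of Anarchy on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study selfish jobs on $m$ unrelated machines, each of which schedules the jobs that choose it by a local policy. The best known price of anarchy for the makespan is $O(\log m/\log\log m)$, and this is optimal under natural assumptions. We show that the barrier disappears if a job may attach a short, free and unverified message to its choice of machine. Among mechanisms with $b$-bit messages that always have a pure Nash equilibrium, the optimal price of anarchy is $\Theta(1+(\log\log m)/b)$. Thus one bit gives an exponential improvement, and $\Theta(\log\log m)$ bits are necessary and sufficient for a constant. The upper bound is attained by a strongly local mechanism and also holds for the sum of completion times. If machines know the minimum processing time of each of their jobs, then $O(\log\log m+\log(1/\epsilon))$ bits give price of anarchy $2+\epsilon$, and an equilibrium can be computed in polynomial time. For restricted assignment, one bit gives a constant.
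\end{abstract}

\section{Introduction}

A central planner can schedule jobs on unrelated machines within a factor $2$ of the optimal makespan in polynomial time \cite{LST}. When jobs pick their own machines, the designer controls only the rule by which each machine treats the jobs it receives. A family of such rules is a coordination mechanism \cite{CKN}. Priority lists are the simplest example. Ravindran Vijayalakshmi, Schr\"oder and Tamir \cite{RST} studied what happens when each machine has its own list. They showed that pure equilibria may fail to exist, already on two unrelated machines, and bounded the inefficiency in four classes where equilibria do exist.

The underlying design question is whether local rules can guarantee that an equilibrium exists and that every equilibrium is within a constant factor of the optimum. For unrelated machines it was raised in \cite{AFJMS,Car}. Abed and Huang \cite{AH} answered it negatively for symmetric mechanisms that are independent of irrelevant alternatives, even with preemption.

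In that model a job communicates nothing except its choice of machine. In this paper it may also send $b$ bits to that machine. Equivalently, each machine has $2^b$ queues and the job picks one. There are no payments, machines do not communicate or keep any memory, and a job cares only about its completion time. We determine the best possible price of anarchy, up to a constant factor, for every $b\ge1$.

\subsection{The Model}

An instance consists of a finite set $N$ of jobs, identified with distinct positive integers (their IDs), a set of $m\ge4$ machines, and processing times $p_{ij}>0$. Let $p_i^{\min}=\min_jp_{ij}$. When the machine is clear we call $p_i=p_{ij}$ the \emph{size} of job $i$ and write $p(A)=\sum_{i\in A}p_i$. Logarithms are binary, and $[k]=\{1,\dots,k\}$.

Let $b\ge1$ and $B=2^b$. A strategy of a job is a machine together with a \emph{message} in $\{0,\dots,B-1\}$. The \emph{input} of a machine lists the ID, size and message of each job that chose it. A \emph{policy} maps every input to completion times $C_i$. These must be \emph{feasible}:
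\[
\max_{i\in A}C_i\ge p(A)\quad\text{for every nonempty set $A$ of jobs on the machine.}
\]
Feasible times are realized by processing the jobs in order of $C_i$ and releasing job $i$ at time $C_i$. As in \cite{CKN,Car}, delays are allowed and count towards the social cost.

A policy is \emph{strongly local} if it sees only the input. It is \emph{local} if it also sees $p_i^{\min}$ for each of its jobs. The definition of locality in \cite{AFJMS} reveals the whole vector $(p_{ij})_j$, but the mechanisms of \cite{AFJMS,Car,CF} use only its minimum. A \emph{mechanism} consists of one policy per machine. The policies may differ between machines and may depend on $m$.

A profile is a \emph{pure Nash equilibrium} (NE) if no job can lower its completion time by changing its machine, its message, or both. Let $\OPT$ be the optimal makespan. Let $\OPT_k$ be the least makespan with which some $k$ of the jobs can be scheduled.

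\begin{definition}
A mechanism is \emph{admissible} if every instance has an NE. Its \emph{price of anarchy} (PoA) is the supremum of $\max_iC_i/\OPT$ over all instances and all their NE.
\end{definition}

\subsection{Our Contribution}

Our main result combines Theorems \ref{thm:ex1}, \ref{thm:poa1} and \ref{thm:lower}.

\begin{theorem}\label{thm:main}
For all $m\ge4$ and $b\ge1$, the best PoA of an admissible mechanism with $b$-bit messages is
\[
\Theta\Bigl(1+\frac{\log\log m}{b}\Bigr).
\]
This holds both for local and for strongly local mechanisms.
\end{theorem}

Table \ref{tab} places it next to earlier bounds and our two further mechanisms.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Bits per job & Policies & PoA\\
\hline\hline
$0$ & strongly local orderings & $\Theta(m)$ \cite{ILMS,AFJMS}\\
$0$ & local, NE guaranteed & $O(\log m)$ \cite{Car,CF}\\
$0$ & local, NE not guaranteed & $O(\log m/\log\log m)$ \cite{Car}\\
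\hline
$1$ & local or strongly local & $\Theta(\log\log m)$\\
$b\ge1$ & local or strongly local & $\Theta(1+(\log\log m)/b)$\\
$O(\log\log m+\log\frac1\epsilon)$ & local & at most $2+\epsilon$\\
$1$ & strongly local, restricted assignment & $O(1)$\\
\hline
\end{tabular}
\caption{Inefficiency for the makespan. The last four rows are new, and all of them guarantee an NE.}
\label{tab}
\end{table}

$(i)$ The mechanism for Theorem \ref{thm:main} approximates every order statistic of the completion times. Its guarantee therefore extends to their sum and to every monotone symmetric norm. $(ii)$ The bound $2+\epsilon$ comes with a polynomial-time algorithm for finding an NE, so selfish jobs essentially match the guarantee of \cite{LST}. $(iii)$ The lower bound assumes neither symmetry nor independence of irrelevant alternatives. Policies may depend arbitrarily on the machine and on the IDs.

The idea behind the upper bounds is as follows. Under a priority list, a machine that takes one more job becomes noticeably worse for the jobs behind it. Such steps add up along long chains of machines. With messages, the jobs on a machine can jointly record a price that hardly changes when a newcomer arrives. In an NE these prices form an approximate dual solution, which certifies that the schedule is good. A price needs about $\log\log m$ bits. A machine with too few jobs to record one can afford to serve them all quickly.

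These results concern an enlarged strategy space and do not contradict \cite{AH}. They are about pure equilibria. We make no claim about mixed equilibria or about convergence of best responses.

\subsection{Related Work}

Coordination mechanisms were introduced by Christodoulou, Koutsoupias and Nanavati \cite{CKN}. Immorlica et al.\ \cite{ILMS} analyzed the standard policies, whose PoA is at least $\Omega(\log m/\log\log m)$ even for restricted assignment. Azar et al.\ \cite{AFJMS} proved lower bounds of $\Omega(m)$ and $\Omega(\log m)$ for strongly local and local ordering policies. The closest work to ours is that of Caragiannis \cite{Car} and Caragiannis and Fanelli \cite{CF}, listed in Table \ref{tab}, and the $\Omega(\log m/\log\log m)$ lower bound of Abed and Huang \cite{AH}. The factor $(p_{ij}/p_i^{\min})^{1/q}$ in our second mechanism, and the use of $q$-th powers in its analysis, come from \cite{Car}. For the weighted sum of completion times alone, constant bounds are known without messages \cite{Cole}. Other extensions of the model use declared payments in a cost-sharing game \cite{GK} or predictions \cite{CCSV}. We know of no earlier result relating message length to the PoA of scheduling policies.

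Several of our tools come from elsewhere. The auction of Section \ref{sec:exist} is deferred acceptance \cite{GS} with ascending bids \cite{KC}, in which a capacity may be exceeded by one job as in \cite{DGI}. Making agents agree on a common announcement is a classical device of Nash implementation \cite{Maskin}. Certifying near-optimality by local dual labels, and refuting short certificates by cutting and regluing an instance, are ideas from local certification \cite{KKP,GoS,EG}. The use of Ramsey's theorem to neutralize IDs follows \cite{NS}.

\section{Equilibrium Existence and Computation}\label{sec:exist}

We first pretend that each machine can post a tariff, and show how messages can take its place. We then describe an auction that finds stable tariffs, and use it to construct three admissible mechanisms.

\subsection{Recording a Tariff in Messages}

\begin{definition}
A \emph{tariff system} gives, for each machine and each finite set $S$ of jobs, a finite nonempty set $\Theta(S)$ of \emph{tariffs}. A tariff $\theta$ specifies feasible completion times $c_\theta(i)$ for $i\in S$, and an \emph{offer} $o_\theta(i)>0$ for every possible job $i\notin S$. If $|S|\le1$ there is exactly one tariff, and a lone job completes at the time that the empty machine offers it.

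An assignment $(S_j)_j$ with tariffs $\theta_j\in\Theta(S_j)$ is \emph{stable} if $c_{\theta_j}(i)\le o_{\theta_{j'}}(i)$ for all $i\in S_j$ and $j'\ne j$.
\end{definition}

For an input $X$, let $X-i$ be the input obtained by deleting job $i$ and its message.

\begin{definition}
A \emph{code} maps each $\Theta(S)$ injectively to inputs with job set $S$, called \emph{codewords}. The empty input is a codeword. We require:
\begin{itemize}
\item[(C1)] Distinct codewords with the same job set differ in at least two messages.
\item[(C2)] If $X$ is a codeword with at least two jobs, then no $X-i$ is a codeword.
\item[(C3)] For any input $X$, consider the jobs $i$ for which $X-i$ is a codeword, say of $\theta^i$. The times $o_{\theta^i}(i)$ are feasible for this set of jobs.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:compile}
Given a tariff system and a code, there is a mechanism whose NE are exactly the profiles in which every input is a codeword and the encoded tariffs are stable. In these profiles the completion times are those of the tariffs. The policies use no information beyond that used by the tariffs and the code.
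\end{theorem}

\begin{proof}
For each $S$, fix a \emph{default} codeword, and a number $P(S)$ larger than $p(S)$ and than all $c_\theta(i)$ with $\theta\in\Theta(S)$. Let $X$ be an input with job set $S$. If $X$ is the codeword of $\theta$, set $C_i=c_\theta(i)$. Otherwise let
\[
\gamma_i=\begin{cases}o_\theta(i)&\text{if $X-i$ is the codeword of $\theta$,}\\ P(S)&\text{if $X-i$ is not a codeword.}\end{cases}
\]
Set $C_i=\gamma_i$ if $i$ sends its message in the default codeword of $S$, and $C_i=2\gamma_i$ otherwise. These times are feasible by (C3) and the choice of $P(S)$. Note that $\gamma_i$ does not depend on the message of $i$.

Suppose $X$ is not a codeword. Some job $i$ does not send its default message; let it switch to that message. If the new input is not a codeword, or if $|S|=1$, its cost is halved. Otherwise $X-i$ is not a codeword by (C2), and its cost drops from $2P(S)$ to less than $P(S)$. So in an NE every input is a codeword.

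Now suppose that every input is a codeword. A job that changes only its message produces a non-codeword, by (C1). It then pays at least $P(S)$ if $|S|\ge2$, by (C2), and twice its previous cost if $|S|=1$. A job that moves to a machine with tariff $\theta$ pays $o_\theta(i)$ if it sends its default message there, and $2o_\theta(i)$ otherwise. This follows from (C2) if that machine is nonempty, and from the condition on lone jobs if it is empty. Hence the profile is an NE exactly when the tariffs are stable.
\end{proof}

\subsection{An Ascending Auction}

Each machine has one or more \emph{pools}. A \emph{request} $x$ belongs to a job and a pool. It has a cost and a capacity $\mathrm{cap}(x)$, and its size is that of the job on the machine of the pool. Each pool has a strict priority order on its requests, along which capacities do not increase. Each job has finitely many requests below any given cost. It also has a request whose capacity is at least the total size of all jobs on that machine.

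\begin{algorithm}[ht]
\caption{The auction}\label{alg}
\begin{algorithmic}[1]
\WHILE{some job has no standing request}
\STATE The job submits a cheapest request that it has not yet submitted. The request now \emph{stands} in its pool.
\STATE The pool simultaneously \emph{rejects} every standing request $x$ such that the standing requests ahead of $x$ have total size more than $\mathrm{cap}(x)$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{cl:auction}
Algorithm \ref{alg} terminates. At termination:
\begin{itemize}
\item[(A1)] The standing request of a job costs no more than any of its requests that was never rejected.
\item[(A2)] If $x$ stands, the standing requests ahead of $x$ have total size at most $\mathrm{cap}(x)$.
\item[(A3)] If $x$ was rejected, the standing requests ahead of $x$ have total size more than $\mathrm{cap}(x)$, and no standing request of the pool is behind $x$.
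\end{itemize}
\end{claim}

\begin{proof}
A request whose capacity is at least the total size of all jobs is never rejected, so each job submits finitely many requests. (A1) and (A2) are immediate.

For (A3), consider a round that rejects $x$ or a request ahead of $x$. Let $x'$ be the first request, in priority order, rejected in that round. The standing requests ahead of $x'$ survive, and their total size exceeds $\mathrm{cap}(x')\ge\mathrm{cap}(x)$. In all other rounds the standing size ahead of $x$ does not decrease. This proves the first assertion. A standing request behind $x$ would now violate (A2).
\end{proof}

\subsection{Three Mechanisms}

\paragraph{The strongly local mechanism $\M_1$.}
Let
\[
r=\max\Bigl\{6,\Bigl\lceil\frac{32+4\log\log(2m)}{b}\Bigr\rceil\Bigr\}.
\]
Fix a machine and a job set $S$. The \emph{size order} sorts jobs by increasing size, breaking ties by ID. A \emph{block} is a set of more than $r$ jobs that are consecutive in the size order of $S$. Its \emph{level} is the integer $t$ for which its total size lies in $(2^t,2^{t+1}]$.

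Consider a set of disjoint blocks of distinct levels, each with a \emph{price} $y\in\{1,2,4,\dots\}$. For $t\in\mathbb Z$, put $a_t=2y$ if there is a block of level $t$ and price $y$, and $a_t=1$ otherwise. For a size $p$ let
\[
\ell(p)=\min\{t\in\mathbb Z:\ rp\le2^t\text{ and }a_tp\le m2^t\}.
\]
This is well defined and nondecreasing in $p$. A job $i$ in a block of level $t$ and price $y$ has \emph{level} $t_i=t$ and \emph{bill} $z_i=yp_i$. Any other job of $S$ has level $t_i=\ell(p_i)$ and bill $z_i=a_{t_i}p_i$. The priced blocks form a tariff if:
\begin{itemize}
\item[(T1)] $z_i\le m2^{t_i}$ for all $i\in S$;
\item[(T2)] $t_i\le\ell(p_i)$ for all $i\in S$;
\item[(T3)] for every $t$, the jobs of level $t$ have total size at most $2^{t+1}$.
\end{itemize}
Let $F(t,z)=8\cdot2^t+4z/m$. For $0<z\le m2^t$ we have $F(t,z)\in(8\cdot2^t,12\cdot2^t]$, so $F$ orders such pairs lexicographically. The completion times and offers are
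\[
c(i)=F(t_i,z_i),\qquad o(i)=F\bigl(\ell(p_i),\,a_{\ell(p_i)}p_i\bigr).
\]

\begin{theorem}\label{thm:ex1}
These tariffs form a tariff system that has a code with $b$-bit messages. The resulting mechanism $\M_1$ is strongly local and admissible.
\end{theorem}

\begin{proof}
By (T3), the jobs of level at most $t$ have total size at most $4\cdot2^t$, so the times $c(i)$ are feasible. If $|S|\le r$ there are no blocks, so there is at most one tariff. A lone job completes at the time offered by the empty machine. The rest follows from two claims and Theorem \ref{thm:compile}. Applied to a single machine, with the parameter $m$ unchanged, the first claim also shows that $\Theta(S)\ne\emptyset$.

\begin{claim}\label{cl:stable1}
Every instance has a stable assignment with tariffs.
\end{claim}

\begin{proof}
Run Algorithm \ref{alg} with a pool $(j,t)$ for every machine $j$ and every $t\in\mathbb Z$. Job $i$ has a request $(i,j,t,y)$ for every price $y$ such that $rp_{ij}\le2^t$ and $yp_{ij}\le m2^t$. Its capacity is $2^t$ and its cost is $F(t,yp_{ij})$. A pool gives priority to higher prices and breaks ties by the size order. Assign each job to the machine of its standing request.

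On each machine, the levels of the standing requests are nondecreasing in the size order. Indeed, suppose $i$ precedes $i'$ on machine $j$, and $i'$ stands with price $y$ at a level $t'$ below that of $i$. Then $(i,j,t',y)$ is a request, and it was rejected by (A1). It is ahead of the standing request of $i'$, contradicting (A3).

By (A2), every pool $(j,t)$ holds total size at most $2^t+2^t/r\le2^{t+1}$. If it has rejected a request, it holds more than $2^t$ by (A3), and hence more than $r$ jobs. These jobs form a block of level $t$. Give it the highest price rejected in the pool. By (A3), each of its jobs stands with at least that price, which gives (T1). Let these be all the blocks.

Fix a job $i$ and any machine $j'$, possibly its own. Let $t=\ell(p_{ij'})$ and $a_t$ be computed on $j'$. The request $(i,j',t,a_t)$ exists, was never rejected, and costs exactly the offer of $j'$ to $i$. By (A1), the standing request of $i$ costs at most this much. In particular, $i$ stands at a level at most $\ell(p_i)$ on its own machine.

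If the pool of $i$ rejected nothing, its level satisfies both conditions in the definition of $\ell(p_i)$, and so equals $\ell(p_i)$. Thus for every job, $t_i$ is the level of its standing request, and $c(i)$ is at most the cost of that request. This proves (T2), (T3) and stability.
\end{proof}

\begin{claim}\label{cl:code1}
The tariff system has a code with $b$-bit messages.
\end{claim}

\begin{proof}
A block of level $t$ with $k$ jobs contains a job of size more than $2^t/k$. By (T1) its price is below $mk$, which leaves at most $1+\log(mk)\le k\log(2m)$ choices. Let $g(n)$ be the number of ways to choose disjoint intervals of lengths $k>r$ in a sequence of length $n$, each with one of $\lfloor k\log(2m)\rfloor$ labels. Then $|\Theta(S)|\le g(|S|)$, $g(0)=1$, and
\[
g(n)\le g(n-1)+\sum_{k=r+1}^nk\log(2m)\,g(n-k).
\]
Put $\beta=2^{b/2}$. By the choice of $r$,
\[
\sum_{k>r}k\log(2m)\beta^{-k}\le\log(2m)\,2^{-br/4}\sum_{k\ge1}k2^{-k/4}\le64\log(2m)\,2^{-br/4}\le\tfrac14 .
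\]
Since $\beta^{-1}+\frac14<1$, induction gives $g(n)\le\beta^n$. Hence a set of $n>r\ge6$ jobs has at most $B^{n/2}\le B^{n-3}$ tariffs, and a smaller set has one.

List the $n$ jobs of $S$ by ID. Consider the message vectors in which the first $\min\{n,2\}$ jobs send $n\bmod2$ and the remaining messages sum to $0$ modulo $B$. There are $B^{\max\{n-3,0\}}$ of them, so $\Theta(S)$ can be mapped injectively into this set. Any two of them differ in at least two places, which is (C1). After a deletion from such a vector with $n\ge2$, the first job reports the wrong parity, which is (C2).

For (C3), let $A$ be a nonempty set of jobs $i$ for which $X-i$ is a codeword. Take a largest $i\in A$, and let $t=\ell(p_i)$ under the tariff $\theta^i$. By (T2) and the monotonicity of $\ell$, all other jobs of $A$ have level at most $t$ under $\theta^i$. Hence $p(A)\le4\cdot2^t+p_i\le5\cdot2^t<o_{\theta^i}(i)$.
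\end{proof}

This completes the proof of Theorem \ref{thm:ex1}.
\end{proof}

\paragraph{The local mechanism $\M_2$.}
Fix $\epsilon\in(0,1)$, and let $q=\lceil\epsilon^{-1}\ln(m/\epsilon)\rceil$ and $\lambda=1+\epsilon/q$. A \emph{height} is an integer power of $\lambda$. Let $\hat p$ be the least height that is at least $p$, and let $w_{ij}=(p_{ij}/p_i^{\min})^{1/q}\ge1$.

For $|S|\ge2$, a tariff is a height $H$ with
\begin{equation}\label{eq:height}
H<p(S)\le2\lambda H .
\end{equation}
For $|S|=1$, the only tariff is the largest height below $p(S)$, which also satisfies \eqref{eq:height}. For $S=\emptyset$ it is $H=0$. On machine $j$,
\[
c_H(i)=2\lambda\max\{H,\hat p_{ij}\}\,w_{ij},\qquad o_H(i)=2\lambda\max\{\lambda H,\hat p_{ij}\}\,w_{ij}.
\]

\begin{theorem}\label{thm:ex2}
These tariffs form a tariff system that has a code with $O(\log\log m+\log(1/\epsilon))$-bit messages. The resulting mechanism $\M_2$ is local and admissible. For rational data, an NE can be computed in time polynomial in the input size and $1/\epsilon$.
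\end{theorem}

\begin{proof}
Feasibility follows from \eqref{eq:height}, and the condition on lone jobs is immediate. Each set $S$ has between $1$ and $2+\log_\lambda2\le2+q/\epsilon$ tariffs.

In the codeword of $H$, the $k$-th job by ID sends the rank of $H$ in $\Theta(S)$, the bit $|S|\bmod2$, and the bit $k\bmod2$. The rank gives (C1) and the first bit gives (C2). Suppose that $X-i$ and $X-i''$ are both codewords. No job of $X$ can have an ID between $i$ and $i''$, because its positions in the two codewords would have different parities. So at most two jobs are involved in (C3). Each is offered at least twice its size, and (C3) follows.

Run Algorithm \ref{alg} with one pool per machine. Job $i$ has a request $(i,j,H)$ for every height $H\ge p_{ij}$, with capacity $H$ and cost $2\lambda Hw_{ij}$. Greater heights have priority, and ties are broken by ID. Let $S_j$ be the set of jobs standing on $j$. If $S_j=\emptyset$, put $H_j=0$; by (A3) this machine rejected nothing. Otherwise let $H_j$ be the largest height $H$ such that the standing requests of height at least $H$ have total size more than $H$.

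Clearly $H_j<p(S_j)$. By (A2), every standing request has height at least $H_j$. If all of them have height at least $\lambda H_j$, then $p(S_j)\le\lambda H_j$ by the maximality of $H_j$. Otherwise the last one has height $H_j$, and (A2) gives $p(S_j)\le2H_j$. If $|S_j|=1$, then $H_j$ is the largest height below $p(S_j)$. So $H_j\in\Theta(S_j)$, and $c_{H_j}(i)$ is at most the cost of the standing request of $i$.

By (A3) and maximality, machine $j'$ never rejected a request of height at least $\lambda H_{j'}$. Applying (A1) to the request $(i,j',\max\{\lambda H_{j'},\hat p_{ij'}\})$ gives stability.

On each machine, a job never goes beyond the first height that exceeds the total size of all jobs there. So the number of requests submitted is polynomial. Costs can be compared through their $q$-th powers, and the codewords are explicit.
\end{proof}

\paragraph{The one-bit mechanism $\M_3$.}
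In \emph{restricted assignment}, job $i$ may choose only from a set of allowed machines, and has the same size $p_i$ on all of them. Stability then refers to allowed machines only. We simplify $\M_1$ by taking $r=32$ and dropping the prices.

Given disjoint blocks of distinct levels, let $\ell(p)$ be the least $t$ such that $rp\le2^t$ and there is no block of level $t$. A job in a block has the level of that block and completes at time $12\cdot2^{t_i}$. Any other job has level $t_i=\ell(p_i)$ and completes at time $8\cdot2^{t_i}$. The offer to job $i$ is $8\cdot2^{\ell(p_i)}$. The blocks form a tariff if (T2) and (T3) hold.

\begin{theorem}\label{thm:ex3}
These tariffs form a tariff system that has a code with one-bit messages. The resulting mechanism $\M_3$ is strongly local and admissible for restricted assignment.
\end{theorem}

\begin{proof}
Feasibility and the code are obtained as for $\M_1$. In the count each interval now has one label, and $\sum_{k>32}2^{-k/2}<\frac14$. It remains to find a stable assignment.

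Use the pools, capacities and priorities of Claim \ref{cl:stable1}. Job $i$ now has requests $(i,j,t,y)$ for $j$ allowed, $rp_i\le2^t$ and $y\in\{0,\dots,m+1\}$, with costs increasing lexicographically in $(t,y)$. Let $y_{j,t}$ be the highest $y$ rejected in pool $(j,t)$, or $-1$ if there is none. For each $t$, choose $g_t\in\{0,\dots,m\}$ different from all $m$ numbers $y_{j,t}$. As in Claim \ref{cl:stable1}, the jobs standing in a pool with $y_{j,t}>g_t$ form a block of level $t$. Let these be all the blocks.

Let job $i$ stand in pool $(j,t)$, and let $j'$ be any allowed machine. For each $t'<t$ with $rp_i\le2^{t'}$, the request $(i,j',t',m+1)$ was rejected. So $j'$ has a block of level $t'$, and $\ell(p_i)\ge t$ on $j'$.

If $i$ is in no block, then $t_i=t$, and it pays $8\cdot2^t$, which is at most every offer. If $i$ is in a block, it stands with $y\ge y_{j,t}>g_t$, so $(i,j',t,g_t)$ was rejected. Then $y_{j',t}\ge g_t$, and the inequality is strict by the choice of $g_t$. Hence $\ell(p_i)\ge t+1$ on $j'$, and the offer is at least $16\cdot2^t$. This proves (T2) and stability, and (T3) follows from (A2).
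\end{proof}

\section{Equilibrium Inefficiency}

By Theorem \ref{thm:compile}, it suffices to bound the completion times of an arbitrary stable assignment with tariffs.

\begin{theorem}\label{thm:poa1}
In every NE of $\M_1$ and for every $k$, the $k$-th smallest completion time is at most $24r\cdot\OPT_k$. Hence the makespan, the sum of completion times, and every monotone symmetric norm of the completion times are within a factor $24r=O(1+(\log\log m)/b)$ of their optima.
\end{theorem}

\begin{proof}
Let $\tau=\OPT_k$. Fix a set $N^*$ of $k$ jobs and an assignment $i\mapsto j^*(i)$ of these jobs with all loads at most $\tau$. Let $t$ be the least integer with $2^t\ge r\tau$. We show that at least $k$ jobs have level at most $t$. They complete by time $12\cdot2^t<24r\tau$.

Let $Z$ be the set of jobs in blocks of level $t$, over all machines, and let $Y$ be the sum of the prices of these blocks. Each block has total size more than $2^t$, so
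\begin{equation}\label{eq:bills}
\sum_{i\in Z}z_i\ge2^tY .
\end{equation}
Write $a_{j,t}$ for the number $a_t$ of machine $j$. For $i\in N^*$ put $z_i^*=a_{j^*(i),t}\,p_{ij^*(i)}$. Then
\begin{equation}\label{eq:dual}
\sum_{i\in N^*}z_i^*\le\tau\sum_ja_{j,t}\le\tau(2Y+m).
\end{equation}

Suppose $i\in N^*$ and $z_i^*\le m2^t$. Since $rp_{ij^*(i)}\le2^t$, we have $\ell(p_{ij^*(i)})\le t$ on machine $j^*(i)$. If $i$ is on that machine, then $t_i\le t$ by (T2), and $z_i=z_i^*/2$ if $i\in Z$. If it is elsewhere, stability gives $F(t_i,z_i)\le F(t,z_i^*)$. So again $t_i\le t$, and $z_i\le z_i^*$ if $i\in Z$.

Let $D$ be the set of jobs in $N^*$ with level above $t$. We have shown that $z_i^*>m2^t$ for all $i\in D$. Using (T1) for the jobs with $z_i^*>m2^t$, we also get $z_i\le z_i^*$ for all $i\in N^*\cap Z$. Let $E=Z\setminus N^*$. By (T1),
\[
\sum_{i\in Z}z_i\le\sum_{i\in N^*}z_i^*-|D|\,m2^t+|E|\,m2^t .
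\]
Together with \eqref{eq:bills} and \eqref{eq:dual}, this gives
\[
(|D|-|E|)\,m2^t\le(2\tau-2^t)Y+\tau m<m2^t .
\]
Thus $|D|\le|E|$, and $(N^*\setminus D)\cup E$ contains at least $k$ jobs, all of level at most $t$.

The last sentence of the theorem follows because the $k$-th smallest completion time of any schedule is at least $\OPT_k$.
\end{proof}

\begin{theorem}\label{thm:poa2}
The PoA of $\M_2$ is at most $2e^{4\epsilon}$.
\end{theorem}

\begin{proof}
Let $H_j$ be the tariffs in an NE and let $u_j=H_j/\OPT$. Consider a job $i$ that is on machine $j$, and on machine $j'$ in a fixed optimal schedule. We have $\hat p_{ij'}\le\lambda\OPT$ and $\lambda^q\le e^\epsilon$. Raising the stability condition to the power $q$ gives
\[
u_j^q\,p_{ij}\le e^\epsilon\max\{u_{j'},1\}^q\,p_{ij'} .
\]
This holds trivially if $j=j'$. Sum over all jobs and use $p(S_j)\ge H_j$ to obtain
\[
\sum_j\Bigl(u_j^{q+1}-e^\epsilon\max\{u_j,1\}^q\Bigr)\le0 .
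\]
A term is nonnegative if $u_j\ge e^\epsilon$, and at least $-e^{\epsilon(q+1)}$ otherwise. If some $u_j$ exceeded $e^{2\epsilon}$, its term would exceed $\epsilon e^\epsilon u_j^q$. We would then have $u_j<e^\epsilon(m/\epsilon)^{1/q}\le e^{2\epsilon}$, a contradiction. So $H_j\le e^{2\epsilon}\OPT$ for all $j$.

Finally, let $j'$ be a fastest machine for job $i$, so that $w_{ij'}=1$ and $p_{ij'}\le\OPT$. Whether or not $i$ is on $j'$,
\[
C_i\le2\lambda\max\{\lambda H_{j'},\hat p_{ij'}\}\le2\lambda^2e^{2\epsilon}\OPT\le2e^{4\epsilon}\OPT.\qedhere
\]
\end{proof}

Rescaling $\epsilon$ gives the bound $2+\epsilon$ in Table \ref{tab}.

\begin{theorem}\label{thm:poa3}
For restricted assignment, the PoA of $\M_3$ is at most $768$.
\end{theorem}

\begin{proof}
Let $t$ be the least integer with $2^t\ge32\,\OPT$, and let $U$ be the set of machines that have a block of level $t$ in the NE. A job in such a block pays $12\cdot2^t$, while an allowed machine outside $U$ would offer it at most $8\cdot2^t$. So all its allowed machines are in $U$. If $U\neq\emptyset$, these jobs have total size more than $|U|2^t>|U|\,\OPT$, which is impossible. Hence $U=\emptyset$. By (T2), every job has level at most $t$, and it completes by time $12\cdot2^t<768\,\OPT$.
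\end{proof}

\section{Hardness of Coordination with Short Messages}

We now show that the message length of $\M_1$ cannot be improved, even by local policies. We build an instance in which some machines, the satellites, hold few jobs and therefore have few possible states. They occur at many different scales, which they cannot read off from their jobs. In an NE, satellites at different scales must then behave alike. Exchanging their roles preserves the equilibrium but makes the optimum much smaller.

We use two standard results. Ramsey's theorem \cite{Ramsey} says that for every finite coloring of the $k$-element sets of positive integers, there is an infinite set all of whose $k$-element subsets have the same color. Hoeffding's inequality \cite{Hoeffding} says that a sum of independent variables with values in $[0,c_i]$ exceeds its mean by $s$ with probability at most $\exp(-2s^2/\sum_ic_i^2)$, and likewise for falling short by $s$. With $c_i=1$ it also holds for sampling without replacement.

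\begin{theorem}\label{thm:lower}
Every admissible local mechanism with $b$-bit messages has PoA at least $(\log\log m)/(320b)$.
\end{theorem}

\begin{proof}
Let $\rho$ be the PoA, which we may assume finite, and let $K=\lfloor(\log\log m)/(20b)\rfloor$. If $K<2$ there is nothing to prove, since $\rho\ge1$. Otherwise it suffices to show $\rho\ge K/8$. Put
\[
R=K(2B+2)^K,\quad L=8R^2,\quad\eta=\frac1{8RL},\quad G=\frac{4K^2}{\eta},\quad\Gamma=G^{KL}.
\]
We have $72\le R\le2^{4bK}$ and $\log G\le R$. Hence $\log\Gamma^{13}\le104R^4\le2^{20bK}\le\log m$, that is, $\Gamma^{13}\le m$. Fix a number $\Omega>\rho K$.

\paragraph{The instance $I$.}
For each $u\in[L]$ there are $G^u$ machines called \emph{hubs of index $u$}. A \emph{satellite} is a machine with a type $(v,h_1,\dots,h_K)$. Here $v\in[L]$ is its \emph{scale}, and $h_1,\dots,h_K$ are hubs, of indices $u_1,\dots,u_K$ say. There are $\Gamma^{10}G^{v-u_1-\dots-u_K}$ satellites of this type. Their \emph{offsets} are the numbers $d_a=u_a-v$, which satisfy $|d_a|<L$. The number of satellites is
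\[
W=\Gamma^{10}L^K\sum_{v\in[L]}G^v\le2\Gamma^{12},
\]
so $m$ machines suffice for all hubs and satellites.

Satellite $j$ has a job $x(j,a)$ for each \emph{position} $a\in[K]$. This job has size $1$ on $j$, size
\[
f(d_a)=\frac{G^{d_a}}{\Gamma^{10}L^K}\le\Gamma^{-9}
\]
on the hub $h_a$, and size $\Omega$ everywhere else. Its minimum processing time is $f(d_a)$. Keeping all jobs on their satellites shows that $\OPT(I)\le K$.

Fix a position $a$ and a hub $h$ of index $u$. A \emph{row} of $(a,h)$ consists of the satellites with $h_a=h$ and given offsets $(d_c)_{c\ne a}$. A \emph{cell} is the nonempty part of a row with a given scale $v$. There are at most $(2L)^{K-1}$ rows and exactly $L^K$ cells for $(a,h)$. A cell contains $\Gamma^{10}G^{v-u}\ge\Gamma^9$ satellites, and their jobs in position $a$ have total size $L^{-K}$ on $h$. In particular, the jobs attached to any one hub have total size $K$ on it.

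We have yet to choose the IDs and to decide which satellite gets which type. Number the satellites $1,\dots,W$. A \emph{pattern} is a vector $\pi\in(\{0,\dots,B-1\}\cup\{*\})^K$. It records the message of each job that is on its satellite, with $*$ for a job that is not. A \emph{situation} is a triple $s=(\pi,a,d)$, where $\pi_a=*$ and $d$ is a vector of offsets. There are at most $RL^K\le\Gamma^2$ situations.

Suppose satellite $j$ holds, for each $c$ with $\pi_c\ne*$, the job $x(j,c)$ with size $1$, minimum time $f(d_c)$ and message $\pi_c$. Let $O_s(j,z)$ be the least completion time that a further job with ID $z$, size $1$ and minimum time $f(d_a)$ can obtain by joining $j$. This number is determined by the policy of $j$, whatever type $j$ is given later.

\begin{claim}\label{cl:ids}
The IDs can be chosen so that for each situation $s=(\pi,a,d)$ there is a linear order $\preceq_s$ on the satellites for which
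\[
j\preceq_sj'\quad\Longrightarrow\quad O_s(j,x(j,a))\le O_s(j',x(j,a)).
\]
\end{claim}

\begin{proof}
Given $KW$ integers, split them in increasing order into $K$ groups of $W$, and let $x(j,a)$ be the $j$-th element of group $a$. Color this set of integers by the truth values of all the inequalities
\begin{equation}\label{eq:ramsey}
O_s(j,x(g,a))\le O_s(j',x(g,a)),\qquad j,j',g\in[W],\ s=(\pi,a,d).
\end{equation}
Take an infinite homogeneous set. Choose the IDs from it, leaving at least $W$ of its elements unused before, between and after the groups.

Since $\pi_a=*$, inequality \eqref{eq:ramsey} involves no element of group $a$ except $x(g,a)$. For any $g'$, we can replace the rest of group $a$ by unused elements so that this ID becomes the $g'$-th of its group. The color does not change. Hence the truth of \eqref{eq:ramsey} is independent of $g$, and we may order the satellites by $O_s(j,x(1,a))$.
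\end{proof}

Let $\mathcal F$ be the family of all sets $U_0\setminus(U_1\cup\dots\cup U_k)$, where $0\le k<L$ and each $U_i$ is a final segment of one of the orders $\preceq_s$.

\begin{claim}\label{cl:types}
The types can be assigned so that $|V\cap C|/|C|\le|V|/W+\eta$ for every $V\in\mathcal F$ and every cell $C$.
\end{claim}

\begin{proof}
Assign the types uniformly at random with the prescribed multiplicities. Each cell is then a uniform sample of at least $\Gamma^9$ satellites. As $\eta\ge1/\Gamma$, each inequality fails with probability at most $\exp(-\Gamma^7)$. There are at most $\Gamma^2W\le\Gamma^{15}$ final segments and at most $KW$ cells, so there are at most $\Gamma^{30L}$ inequalities. The union bound applies.
\end{proof}

\paragraph{An equilibrium of $I$.}
Fix an NE of $I$. All completion times are at most $\rho K<\Omega$, so each job is on its satellite or on its hub. Let $\pi(j)$ be the pattern of satellite $j$.

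Some machine has load at least $K/2$. To see this, give a hub of index $u$ the weight $G^{-u}/L$; these weights sum to $1$. A job from a satellite of scale $v$, if it is on its hub, contributes $G^{-v}/(\Gamma^{10}L^{K+1})$ to the weighted average hub load. These numbers sum to $1$ over all satellites. So either some satellite holds more than $K/2$ jobs, or the average hub load is at least $K/2$. Let $j_0$ be a satellite that holds the most jobs.

Consider a job $z=x(j,a)$ that is on its hub $h$. Let $d$ be the offsets of $j$ and let $s=(\pi(j),a,d)$. A satellite $j'$ is a \emph{refuge} for $z$ if
\begin{itemize}
\item $j'$ is in the same row of $(a,h)$ as $j$ and has larger scale, and
\item $\pi(j')=\pi(j)$ and $j\preceq_sj'$.
\end{itemize}
The jobs held by a refuge have the minimum times prescribed by $s$. If $z$ had size $1$ on $j'$, its best completion time there would therefore be
\begin{equation}\label{eq:refuge}
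O_s(j',z)\ge O_s(j,z)\ge C_z ,
\end{equation}
by Claim \ref{cl:ids} and the equilibrium condition. Call $z$ \emph{movable} if in some cell $C(z)$ of that row at least an $\eta$ fraction of the satellites are refuges for $z$. Call it \emph{stuck} otherwise.

\begin{claim}\label{cl:stuck}
On every hub, the stuck jobs have total size at most $1$.
\end{claim}

\begin{proof}
Fix the hub $h$, a position $a$, a row of $(a,h)$, and a pattern $\pi$ with $\pi_a=*$. Let $C_v$ be the cell of scale $v$ in this row, when it exists. Let $E_v$ be the set of $j\in C_v$ such that $\pi(j)=\pi$ and $x(j,a)$ is stuck. Call $v$ \emph{dense} if $|E_v|>|C_v|/(2R)$.

For dense $v$, the jobs $x(j,a)$ with $j\in E_v$ share one situation $s_v$. Let $j_v$ be the first element of $E_v$ in the order $\preceq_{s_v}$, and let $U_v\supseteq E_v$ be the final segment that starts at $j_v$. If $v<v'$ are both dense, every member of $E_{v'}\cap U_v$ is a refuge for the stuck job $x(j_v,a)$. So $|E_{v'}\cap U_v|<\eta|C_{v'}|$. Consequently the set
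\[
V_{v'}=U_{v'}\setminus\bigcup_{v<v',\ v\text{ dense}}U_v\ \in\ \mathcal F
\]
contains at least a $1/(2R)-L\eta$ fraction of $C_{v'}$. By Claim \ref{cl:types},
\[
|V_{v'}|/W\ge1/(2R)-(L+1)\eta\ge1/(4R).
\]
The sets $V_{v'}$ are disjoint, so at most $4R$ scales are dense. Hence
\[
\sum_v\frac{|E_v|}{|C_v|}\le4R+\frac L{2R}=\frac LR .
\]
The corresponding stuck jobs have total size at most $L^{-K}\cdot L/R$ on $h$. Summing over positions, rows and patterns gives at most $K(2L)^{K-1}(B+1)^KL^{1-K}/R\le1$.
\end{proof}

\begin{claim}\label{cl:match}
There is a set $J$ of satellites such that
\begin{itemize}
\item[(a)] the movable jobs $z$ can be given distinct refuges $\phi(z)\in J$;
\item[(b)] for each hub, the jobs of satellites in $J$ that are attached to it have total size at most $2$ on it.
\end{itemize}
\end{claim}

\begin{proof}
Independently give each satellite at most one label, each $a\in[K]$ having probability $1/K^2$. Let $J$ be the set of labeled satellites.

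For a fixed hub, the total in (b) has mean $1$. It is a sum of independent terms in ranges $[0,c_j]$ with $c_j\le K\Gamma^{-9}$ and $\sum_jc_j=K$. So it exceeds $2$ with probability at most $\exp(-\Gamma^6)$.

A movable job $z$ in position $a$ has at least $\eta|C(z)|$ refuges in $C(z)$. The probability that fewer than $\eta|C(z)|/(2K^2)$ of them have label $a$ is at most $\exp(-\eta|C(z)|/(2K^4))\le\exp(-\Gamma^6)$. There are at most $\Gamma^{15}$ bad events in all, so some labeling avoids them.

Now let each movable job $z$ in position $a$ greedily pick an unused refuge with label $a$ in $C(z)$. A satellite lies in exactly one cell for position $a$. So the jobs competing with $z$ are jobs in position $a$ from cells of smaller scale than $C(z)$ in the same row. Cell sizes grow by a factor $G$ with the scale, so there are fewer than $2|C(z)|/G=\eta|C(z)|/(2K^2)$ such jobs, counting $z$. The greedy choice never fails.
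\end{proof}

\paragraph{The instance $I'$.}
Keep all jobs that are on hubs, and all jobs that are on satellites in $J\cup\{j_0\}$. Delete the other jobs. The jobs kept on satellites retain all their sizes. A job $z$ on a hub retains its size on that hub, has size $1$ on $\phi(z)$ if it is movable, and has size $\Omega$ everywhere else. No minimum processing time changes.

Let every remaining job keep its machine and its message. This is an NE of $I'$. The hubs and the satellites in $J\cup\{j_0\}$ have the same inputs as before. So completion times are unchanged, and so is the outcome of changing a message or of moving from a satellite to its hub. Moving from a hub to $\phi(z)$ is not profitable, by \eqref{eq:refuge}. Any other move costs at least $\Omega$. The makespan of this NE is at least $K/2$.

On the other hand, send each movable job $z$ to $\phi(z)$, and every other job to its hub. Each satellite gets load at most $1$. Each hub gets at most $1$ from stuck jobs, at most $2$ from the jobs that were on $J$, and at most $K\Gamma^{-9}\le1$ from the jobs that were on $j_0$. Hence $\OPT(I')\le4$, and $\rho\ge K/8$.
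\end{proof}

Every strongly local mechanism is local, and the PoA is always at least $1$. Theorem \ref{thm:main} now follows from Theorems \ref{thm:ex1}, \ref{thm:poa1} and \ref{thm:lower}.

\section{Conclusion and Open Problems}

The nearly logarithmic price of anarchy of local scheduling on unrelated machines depends on jobs being unable to say anything to their machines. One bit per job lowers it to $\Theta(\log\log m)$. A constant requires $\Theta(\log\log m)$ bits, and that many bits suffice for $2+\epsilon$. Several questions remain.

\begin{itemize}
\item Our equilibria are found by an auction, and we do not show that selfish play reaches them. Can a constant be achieved by a mechanism in which best responses converge, or for mixed equilibria?
\item Can a strongly local mechanism achieve $2+\epsilon$? Can any mechanism with short messages go below $2$? Doing so with efficiently computable equilibria would improve on \cite{LST}.
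\item Theorem \ref{thm:lower} lets a policy see $p_i^{\min}$. Does it still hold when the policy sees the entire vector of processing times of each of its jobs?
\end{itemize}

\end{document}
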